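\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Intervals of positive codegree Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the positive codegree Tur\'an densities of $r$-graph
families fill an interval for every $r\ge3$, so this density has
non-jumps. For large $r$ they fill $[1/(r-c),1)$, where $c$ is an absolute
constant, while the least positive density is known to be $1/r$. We also
show that, for every $r\ge3$, each rational number below and sufficiently
close to $1$ is the density of a single $r$-graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

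Let $G$ be an $r$-uniform hypergraph, or \emph{$r$-graph}. Its
\emph{shadow} $\partial G$ consists of the $(r-1)$-sets that lie in an
edge. For $P\in\partial G$, let $N_G(P)$ be the set of vertices that
complete $P$ to an edge. The \emph{minimum positive codegree} of $G$ is
$\delta^+(G)=\min_{P\in\partial G}|N_G(P)|$, or $0$ if $G$ has no edges.
For a family $\mathcal F$ of $r$-graphs, let
$\mathrm{co}^+\mathrm{ex}(n,\mathcal F)$ be the largest $\delta^+(G)$
among $n$-vertex $r$-graphs with no subgraph in $\mathcal F$. The
\emph{positive codegree Tur\'an density} of $\mathcal F$ is
\[
\gamma^+(\mathcal F)=\lim_{n\to\infty}
\frac{\mathrm{co}^+\mathrm{ex}(n,\mathcal F)}{n};
\]
see~\cite{HLP,Pik} for the existence of the limit. We abbreviate
$\gamma^+(\{F\})$ to $\gamma^+(F)$. A number is \emph{achievable} for
$r$ if it is the density of some family of $r$-graphs. A number
$\alpha\in[0,1)$ is a \emph{jump} for $r$ if some interval
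$(\alpha,\alpha+\varepsilon)$ with $\varepsilon>0$ contains no achievable
number.

The corresponding notions for other Tur\'an densities have a long history.
For ordinary density, Frankl and R\"odl~\cite{FR} refuted Erd\H{o}s's
conjecture that every number is a jump, and Liu and Pikhurko~\cite{LP}
recently showed that the densities of $r$-graph families contain an
interval $[1-\delta_r,1]$ for every $r\ge3$. For codegree density, Mubayi
and Zhao~\cite{MZ} proved that there are no jumps when $r\ge3$. Gao,
Pikhurko, Rong and Sun~\cite{GPRS} then realized every rational number in
$[0,1)$ as the codegree density of a finite family.

Positive codegree density does have jumps. Halfpap, Lemons and
Palmer~\cite{HLP}, who began its systematic study, showed that the least
positive achievable number is $1/r$. Balogh, Halfpap, Lidick\'y and
Palmer~\cite{BHLP} proved that every $\alpha\in[0,2/(2r-1))$ is a jump.
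For $r=3$, they also showed that $(k-2)/(2k-3)$ is achievable for every
$k\ge4$, and found two further values by flag algebras. More recently,
Bodn\'ar, Gao, Pikhurko, Rong and Sun~\cite{BGPRS} established a strong
form of non-principality for $\gamma^+$.

In this paper, we address the problem, left open in~\cite{BHLP}, of
deciding which numbers in $[2/(2r-1),1)$ are jumps. As far as we know, no
non-jump has been found for any $r$. Our first result shows that non-jumps
exist for every $r\ge3$. For large $r$, it settles the problem outside an
interval of length $O(r^{-2})$.

\begin{theorem}\label{thm:interval}
There is an absolute integer constant $c$ such that every number in the
following intervals is achievable for $r$, and hence is a non-jump:
\begin{enumerate}
\item[(a)] $[1-\frac1{2200},1)$, for every $r\ge3$;
\item[(b)] $[\frac1{r-c},1)$, for every $r\ge c+2$.
\end{enumerate}
Each rational number in these intervals is the density of a finite family.
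\end{theorem}

Near $1$, one forbidden hypergraph is enough. In particular, non-jumps
persist if only single $r$-graphs may be forbidden.

\begin{theorem}\label{thm:single}
For every $r\ge3$ there is $\varepsilon_r>0$ such that each rational
$\alpha\in[1-\varepsilon_r,1)$ equals $\gamma^+(F)$ for some $r$-graph $F$.
\end{theorem}

\paragraph{Proof outline.}
Our starting point is Wang's determination of the Tur\'an densities of
even zycles~\cite{Wang}, which builds on work of Baber and
Talbot~\cite{BT}. There, one hypergraph inherits the density of a finite
family because it maps homomorphically to every member of the family but
not to the extremal construction. We begin instead with the construction,
a finite $r$-graph $T$. We show that bounded obstructions to mapping into
$T$ always form a finite family of the right density. If $T$ is close to
complete and suitably ordered, then a categorical product of such
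obstructions still does not map to $T$. Products have been used to pass to
a single hypergraph, for other densities, by Li and Liu~\cite{LL} and by
Xiao and Yang~\cite{XY}. Finally, we build $r$-graphs $T$ with prescribed
densities by encoding arcs of adjustable length on a circle.

Section~\ref{sec:hom} develops the homomorphism tools.
Section~\ref{sec:proofs} contains the constructions and the proofs of both
theorems, and Section~\ref{sec:end} describes what remains open.

\section{Homomorphisms and templates}\label{sec:hom}

We write $F\to G$ if there is a \emph{homomorphism} from $F$ to $G$, that
is, a vertex map under which the image of every edge is an edge. Let $G(t)$
be the blow-up of $G$ with $t$ copies of each vertex, so that $F\to G$
implies $F\subseteq G(|V(F)|)$. We write $P+v$ for $P\cup\{v\}$ and $P-v$
for $P\setminus\{v\}$. All weightings are nonnegative, and $w(S)$ denotes
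the total weight of $S$.

A \emph{template} is a finite $r$-graph $T$ with at least one edge. Put
\[
\lambda(T)=\max_{H,w}\ \min_{P\in\partial H}w(N_H(P)),
\]
where $H$ ranges over the subgraphs of $T$ with at least one edge and $w$
over the weightings of $V(T)$ of total weight $1$. We may assume that $w$
vanishes on vertices that lie in no edge of $H$.

\begin{lemma}\label{lem:template}
Let $T$ be a template. Every $n$-vertex $r$-graph $G$ with $G\to T$ has
$\delta^+(G)\le\lambda(T)n$, and some such $G$ has
$\delta^+(G)\ge\lambda(T)n-O_T(1)$. Consequently,
$\sup_{T\in\mathcal T}\lambda(T)$ is achievable for every nonempty set
$\mathcal T$ of $r$-uniform templates.
\end{lemma}

\begin{proof}
Suppose that $G$ has an edge and $\varphi:G\to T$. Let $H$ consist of the
images of the edges, and put $w(v)=|\varphi^{-1}(v)|/n$. Each member of
$\partial H$ is $\varphi(P)$ for some $P\in\partial G$, and
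$\varphi(N_G(P))\subseteq N_H(\varphi(P))$. This gives the upper bound.
For the lower bound, blow up an optimal $H$ in proportion to an optimal
$w$. For the last assertion, forbid all $r$-graphs that map to no member
of $\mathcal T$.
\end{proof}

To change the uniformity, we use the \emph{cone} $\widehat T$, obtained by
adding one common new vertex to all edges of $T$.

\begin{lemma}\label{lem:cone}
Every template satisfies $1/\lambda(\widehat T)=1+1/\lambda(T)$.
\end{lemma}

\begin{proof}
The edges of a subgraph of $\widehat T$ form a cone $\widehat H$, whose
neighbourhoods are those of $H$ and the singleton consisting of the new
vertex. Giving that vertex weight $a$, we obtain
$\lambda(\widehat T)=\max_{0\le a\le1}\min\{a,(1-a)\lambda(T)\}$.
\end{proof}

Call $G$ \emph{$\alpha$-rich} if $\delta^+(G)>\alpha|V(G)|$. By
Lemma~\ref{lem:template}, a $\lambda(T)$-rich $r$-graph does not map to
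$T$. We next show that a bounded subgraph already witnesses this.

\begin{lemma}\label{lem:witness}
For every template $T$ there is $k$ such that each $\lambda(T)$-rich
$r$-graph $G$ contains a subgraph $B\not\to T$ with at most $k$ vertices,
none of them isolated. Consequently, $\lambda(T)$ is the density of a
finite family.
\end{lemma}

\begin{proof}
Put $\alpha=\lambda(T)$. For each $H\subseteq T$ with an edge, the minimax
theorem gives a probability distribution on the sets $P\in\partial H$,
with rational probabilities, under which every vertex lies in $N_H(P)$ with
probability at most $\alpha$. Let $N$ be a common denominator for all $H$.
Then each $H$ has a sequence $P_1,\dots,P_N\in\partial H$ such that every
vertex lies in $N_H(P_t)$ for at most $\alpha N$ indices $t$.

In contrast, for any $Q_1,\dots,Q_N\in\partial G$, averaging gives a vertex
$v$ that lies in $N_G(Q_t)$ for more than $\alpha N$ indices. Let $B_0$ be
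one edge of $G$. To obtain $B_{i+1}$ from $B_i$, choose such a $v$ for every
sequence in $(\partial B_i)^N$, and add those sets $Q_t+v$ that are edges of
$G$. The order of $B=B_{|\partial T|}$ is bounded in terms of $T$.

Suppose that $\varphi:B\to T$. The nonempty sets
$\varphi(\partial B_i)\subseteq\partial T$ are nested, so
$\varphi(\partial B_i)=\varphi(\partial B_{i+1})$ for some
$i<|\partial T|$. The sequence $P_1,\dots,P_N$ for $H=\varphi(B_{i+1})$
therefore lifts to $\partial B_i$. The vertex $v$ chosen for the lifted
sequence has $\varphi(v)\in N_H(P_t)$ for more than $\alpha N$ indices, a
contradiction. For the last assertion, forbid all $r$-graphs on at most $k$
vertices that do not map to $T$, and use Lemma~\ref{lem:template} for the
lower bound.
\end{proof}

We need the following standard consequence of a theorem of
Erd\H{o}s~\cite{Erdos}.

\begin{theorem}\label{thm:erdos}
For every $r$-graph $J$, every $t\ge1$ and every $\eta>0$, each $r$-graph
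of sufficiently large order $n$ with at least $\eta n^{|V(J)|}$ copies of
$J$ contains $J(t)$.
\end{theorem}

It yields a positive codegree version of the transfer lemma
in~\cite{Wang}. Blow-up invariance of $\gamma^+$ goes back to~\cite{HLP};
we include a proof of the form that we use.

\begin{lemma}\label{lem:transfer}
Let $\mathcal J$ be a finite family such that every $\alpha$-rich $r$-graph
contains a member of $\mathcal J$. If $F\to J$ for all $J\in\mathcal J$,
then $\gamma^+(F)\le\alpha$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $G$ have large order $n$ and
$\delta^+(G)\ge(\alpha+\varepsilon)n$. Replacing the vertices of one edge in
turn produces at least $(\varepsilon n)^r$ ordered edges. Hence a random
$k$-set $S$ spans an edge with probability at least $\varepsilon^r$. By
Hoeffding's inequality, the probability that some $P\in\partial G$ inside
$S$ has at most $\alpha k$ neighbours in $S$ is at most
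$k^{r-1}e^{-\Omega(\varepsilon^2k)}$. For a large constant $k$, it follows
that $G[S]$ is $\alpha$-rich with probability at least $\varepsilon^r/2$.
Thus $G$ has $\Omega(n^{|V(J)|})$ copies of some $J\in\mathcal J$, and
Theorem~\ref{thm:erdos} gives $F\subseteq J(|V(F)|)\subseteq G$.
\end{proof}

To show that a product does not map to $T$, we first single out one factor.
A colouring of $[s]^N$ is \emph{proper} if any two points that differ in
every coordinate have different colours. Fix $d\ge1$ and $s\ge2d+2$, and
allow $s+d$ colours. A proper colouring of $[s]^2$ is \emph{horizontal} if
each row $\{a\}\times[s]$ uses at most $d+1$ colours, and \emph{vertical}
if each column does. Given a proper colouring $\chi$ of $[s]^N$ and
$I\subseteq[N]$, let $\chi_I(a,b)$ be the colour of the point that equals
$a$ on $I$ and $b$ elsewhere. The next lemma is a variant of results of
Greenwell and Lov\'asz~\cite{GL} and of Brakensiek and Guruswami~\cite{BG}.

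\begin{lemma}\label{lem:grid}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] Every proper colouring of $[s]^2$ is horizontal or vertical. It
is horizontal if more than $d$ rows contain a repeated colour.
\item[(b)] For every proper colouring $\chi$ of $[s]^N$, some
$\chi_{\{i\}}$ is horizontal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each colour class lies in a row or a column; assign one such line to
each colour. The assigned lines cover $[s]^2$, so they include all rows or
all columns. In the first case each row misses at least $s-1$ colours, and
the colouring is horizontal. In the second case it is vertical, and at most
$d$ colours are assigned to rows. A colour repeated in a row must be
assigned to that row.

(b) The colouring $\chi_{[N]}$ is horizontal and $\chi_\emptyset$ is not.
Take a minimal $I$ with $\chi_I$ horizontal, and suppose that $I$ splits
into nonempty sets $I_1,I_2$. Identifying coordinates within $I_1$, $I_2$
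and $[N]\setminus I$ gives a proper colouring of $[s]^3$. By (a),
$\chi_{I_1}$ and $\chi_{I_2}$ are vertical. Hence, for each $b$, the lines
$(*,b,b)$, $(b,*,b)$ and $(b,b,*)$ contain repeated colours $c_1(b)$,
$c_2(b)$ and $c_3(b)$, respectively.

By properness, a point of colour $c_i(b)$ has $b$ in some coordinate other
than the $i$th. For $b'\ne b$, however, each $c_j(b')$ occurs at a point
with no coordinate equal to $b$. The $s$ sets $\{c_1(b),c_2(b),c_3(b)\}$ are
therefore disjoint, so at least $s-d$ of them are singletons. The colour in
such a singleton occurs only at points with at least two coordinates equal
to $b$. Thus at most $2d$ colours occur on the points $(a,a+1,a+2)$, taken
modulo $s$. These points need $s>2d$ colours, a contradiction.
\end{proof}

Call a template \emph{$m$-monotone} if its vertices split into $m$ linearly
ordered classes with two properties. First, no edge has two vertices in one
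class. Second, for any $r$ classes one can choose a direction, up or down,
in each, so that an edge on these classes remains an edge when any of its
vertices is moved in the chosen direction.

\begin{theorem}\label{thm:product}
For all integers $r\ge3$ and $d_0\ge0$ there is $M_0$ with the following
property. If $T$ is an $m$-monotone $r$-uniform template with
$\lambda(T)=1-(r-1)/M$, where $M\ge M_0$ and $m\le M+d_0$, then
$\gamma^+(F)=\lambda(T)$ for some $r$-graph $F$.
\end{theorem}

\begin{proof}
Put $\alpha=\lambda(T)$ and
\[
b=\lfloor M/(r-1)\rfloor,\quad s=b(r-1),\quad d=d_0+r,\quad
\ell=2r(r-1)(d+1).
\]
Then $m\le s+d$. Choose $M_0$ so that $b>\binom{\ell}{r-1}$; in particular,
$s\ge b>\ell\ge2d+3$. By a \emph{clique} we mean a vertex set in which every
pair lies in an edge.

We first construct a finite family. Let $G$ be $\alpha$-rich of order $n$.
Each $N_G(P)$ misses fewer than $n/b$ vertices. Hence the common
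neighbourhood $Z$ of fewer than $b$ members of $\partial G$ meets every
$N_G(P)$. Replacing the vertices of an edge one at a time, we find an edge
inside $Z$. Call a collection of disjoint members of $\partial G$ a
\emph{chain} if its union is a clique. By the preceding observation, each
chain with at most $b$ members extends to one with $b$ members, whose union
is an $s$-clique.

Since $b>\binom\ell{r-1}$, we can greedily find a complete $r$-graph on
vertices $q_1,\dots,q_\ell$. Split these vertices into a chain, and extend
it to a chain with union $K=\{q_1,\dots,q_s\}$. Let $\mathcal A$ consist of
$d+1$ of its members. Take $B\subseteq G$ from Lemma~\ref{lem:witness}. For
each $v\in V(B)$, choose $P_v\in\partial G$ containing $v$, and then a chain
$\mathcal A_v$ with $d+1$ members inside the common neighbourhood of
$\mathcal A\cup\{P_v\}$. Extend the chains $\mathcal A\cup\mathcal A_v$ and
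$\mathcal A_v\cup\{P_v\}$ to obtain $s$-cliques $K'_v$ and $K''_v$. Then
\begin{equation}\label{eq:linked}
|K\cap K'_v|>d,\qquad |K'_v\cap K''_v|>d,\qquad v\in K''_v.
\end{equation}
Let $J\subseteq G$ consist of $B$, the complete $r$-graph on
$q_1,\dots,q_\ell$, and one edge through each pair in each of these cliques.
Its order is bounded in terms of $T$. As $G$ varies, we obtain finitely many
$r$-graphs $J_1,\dots,J_N$, each with these marked substructures.

Let $F$ be their categorical product: its vertex set is $\prod_iV(J_i)$, and
an $r$-set is an edge if all its projections are edges. Since $F\to J_i$ for
all $i$, Lemma~\ref{lem:transfer} gives $\gamma^+(F)\le\alpha$. By
Lemma~\ref{lem:template}, it remains to show that $F\not\to T$.

Suppose that $\varphi:F\to T$, and colour each vertex by the class of its
image. Two vertices of $F$ lie in a common edge whenever their coordinates
form a $2$-clique in every factor. The product of the marked cliques $K$ is
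therefore properly coloured. We may assume that Lemma~\ref{lem:grid}(b)
selects the first coordinate. For $v\in V(J_1)$ and $a\in[s]$, put
\[
f_v(a)=\varphi(v,q_a,\dots,q_a),
\]
where $q_a$ denotes the marked vertex in each of the other factors. For
every $s$-clique $K'$ of $J_1$, the classes of the vertices $f_v(a)$ give a
proper colouring of $K'\times[s]$, which is horizontal when $K'=K$. By
\eqref{eq:linked} and Lemma~\ref{lem:grid}(a), it is also horizontal for
$K'_v$, and then for $K''_v$. Thus the image of $f_v$ meets at most $d+1$
classes for every vertex $v$ of $B\subseteq J_1$.

For each such $v$, choose $2r-1$ indices $a\le\ell$ whose values $f_v(a)$
lie in one class, and let $\psi(v)$ be the median of these values. Consider
an edge $\{v_1,\dots,v_r\}$ of $B$. Whenever $a_1,\dots,a_r\le\ell$ are
distinct, $\{f_{v_1}(a_1),\dots,f_{v_r}(a_r)\}$ is an edge of $T$. In
particular, the $r$ chosen classes are distinct. For each $t$, at least $r$
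chosen indices give a value at most $\psi(v_t)$, and at least $r$ give a
value at least $\psi(v_t)$. We can therefore select distinct $a_t$ so that
each $\psi(v_t)$ equals $f_{v_t}(a_t)$ or is reached from it by a move in
the edge-preserving direction. Hence $\psi$ is a homomorphism $B\to T$, a
contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It is convenient to work with complements of neighbourhoods. Let
$H\subseteq T$ have an edge. A \emph{face} is a subset of an edge of $H$.
For a face $Q$, put
\[
D(Q)=Q\cup\{v\in V(T):Q+v\text{ is not a face}\}.
\]
Thus $D(P)=V(T)\setminus N_H(P)$ for $P\in\partial H$. We use two simple
facts. If $Q\subseteq Q'$ are faces, then $D(Q)\subseteq D(Q')$. If $Q$ is
maximal among the faces inside a set $S$, then $S\subseteq D(Q)$.

\subsection{Arcs on a circle}

Fix a rational $L\in[3,4]$ and an integer $q\ge50$ with $qL\in\mathbb Z$.
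Put $\sigma=1/(1+L)$, so that $20\sigma$ can be any rational number in
$[4,5]$. Let $X$ be the set of pairs $(t,a)$ with \emph{position}
$t\in\frac1q\mathbb Z$, taken modulo $60$, and \emph{track}
$a\in\{0,1,2\}$. It splits into the $180$ classes
\[
X_{j,a}=\{(t,a):j\le t<j+1\}\qquad(j\in\mathbb Z_{60}).
\]
For $x=(t,a)\in X_{j,a}$, a track $b\ne a$ and any track $h$, define the
\emph{arc}
\begin{align*}
A(x,b,h)={}&\{(t',b):t<t'<j+1,\text{ or }t'=t\text{ and }b>a\}\\
&\cup\{(t',h):j+1\le t'<t+L\}.
\end{align*}
If every point has weight $\sigma/q$, then $X_{j,a}\cup A(x,b,h)$ has weight
at most $\sigma+L\sigma=1$. The next lemma is a converse. It assumes a bound
only for arcs that start in a given set $X'$, because a subgraph of a
template may omit vertices.

\begin{lemma}\label{lem:circle}
Let $\nu$ be a weighting of $X$ that vanishes outside $X'\subseteq X$, and
let $\ell\ge\tau=\max_{j,a}\nu(X_{j,a})$. Let $e_j\ge0$, for
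$j\in\mathbb Z_{60}$, have sum $e$. Suppose that for all $j,a,h$ and all
$x\in X'\cap X_{j,a}$, there is $b\ne a$ with
\[
\nu(X_{j,a})+\nu(A(x,b,h))\le\ell+5e_j.
\]
Then $\nu(X)\le160\tau+20\sigma\ell+e$.
\end{lemma}

\begin{proof}
Put $\Delta_j=\sum_a(\tau-\nu(X_{j,a}))$ and
$\Delta=\sum_j\Delta_j=180\tau-\nu(X)$. For real $y$, define
\[
\Phi(y)=\tau\lfloor y\rfloor
+\max_a\nu\bigl(\{(t,a):\lfloor y\rfloor\le t<y\}\bigr).
\]
This function is nondecreasing, and $\Phi(y+60)=\Phi(y)+60\tau$.

Suppose first that $t\in[j,j+1)$ is the position of a point of $X'$. Choose
$x=(t,a)\in X'$ with $a$ least, let $h$ attain the maximum in $\Phi(t+L)$,
and take $b$ from the hypothesis. By the choice of $a$, the arc contains
every point of $X'\cap X_{j,b}$ with position at least $t$. It also contains
$X_{i,h}$ for $j<i<\lfloor t+L\rfloor$, and the points counted in the maximum
for $\Phi(t+L)$. Therefore
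\begin{equation}\label{eq:step}
\tau+\Phi(t+L)-\Phi(t)-\sum_{i=j}^{j+3}\Delta_i
\le\nu(X_{j,a})+\nu(A(x,b,h))\le\ell+5e_j.
\end{equation}
We claim that every $y\in[j,j+1)$ satisfies
\begin{equation}\label{eq:all}
\Phi(y+L)-\Phi(y)\le\ell-\tau+5(e_j+e_{j+1})+2\sum_{i=j}^{j+4}\Delta_i.
\end{equation}
If no point of $X'$ has position in $[j+1,j+2)$, then $\Delta_{j+1}=3\tau$
and the left side is at most $5\tau$. Otherwise the first position $t\ge y$
of a point of $X'$ satisfies $t<j+2$. If $t<j+1$, then $\Phi(t)=\Phi(y)$. If
$t\ge j+1$, then $\Phi(t)=\tau(j+1)\le\Phi(y)+\Delta_j$. In both cases,
\eqref{eq:all} follows from $\Phi(y+L)\le\Phi(t+L)$ and \eqref{eq:step}.

Integrating \eqref{eq:all} over $[0,60)$ gives
$60L\tau\le60(\ell-\tau)+10(e+\Delta)$. Since $\sigma\le1/4$, this implies
$20\tau\le20\sigma\ell+e+\Delta$, which is the assertion.
\end{proof}

\subsection{Densities near one}

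We now encode the arcs by deleting edges from a complete multipartite
$r$-graph.

\begin{lemma}\label{lem:near}
For every $r\ge3$ and every rational $M\ge2200(r-1)$, there is an
$m$-monotone $r$-uniform template $T$ with $m\le M+180$ and
$\lambda(T)=1-(r-1)/M$.
\end{lemma}

\begin{proof}
Choose $L$ and an integer $n$ so that $M=n+\rho$, where
\[
\rho=540(r-2)+160(r-1)+20\sigma.
\]
Then $n\ge1500(r-1)$. The classes of $T$ are as follows.
\begin{itemize}
\item There are the $180$ classes $X_{j,a}$.
\item For each of the $540$ triples $(j,a,h)$, there is a \emph{group}
$U_{j,a,h}$ of $r-2$ classes. One of them has two vertices, labelled by the
tracks $b\ne a$, and the others are singletons. Let $Q^b_{j,a,h}$ be the
transversal of the group that uses label $b$.
\item There are sets $Y$ and $C$ of sizes $160(r-1)$ and $n$, each of whose
vertices forms a class.
\end{itemize}
Choose $180$ partitions $\mathcal M_{j,a}$ of $Y$ into $(r-1)$-sets, no two
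with a common part. This is possible by Baranyai's theorem~\cite{Bar}, which
splits $\binom Y{r-1}$ into $\binom{|Y|-1}{r-2}\ge319$ such partitions. The
edges of $T$ are all $r$-sets that meet $r$ classes, except for the
\emph{deleted} sets
\begin{align}
&R+x &&(R\in\mathcal M_{j,a},\ x\in X_{j,a}),\label{eq:delY}\\
&Q^b_{j,a,h}+x+x' &&(x\in X_{j,a},\ x'\in A(x,b,h)).\label{eq:delU}
\end{align}

Order each $X_{j,a}$ by position. On any $r$ classes, either all
transversals are edges, or none are, or the classes are those of
$U_{j,a,h}$, $X_{j,a}$ and one further class $Z\subseteq X$. If $Z=X_{j,b}$,
edges are preserved by moving $x$ up, moving $x'$ down and moving the label
away from $b$. Otherwise they are preserved by moving $x$ down and $x'$ up,
and the label is irrelevant. Thus $T$ is $m$-monotone with
$m=M+180-20\sigma$.

\medskip\noindent\emph{Lower bound.}
Give each $X_{j,a}$ weight $\sigma$, each vertex of $Y$ weight
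$1-\sigma/(r-1)$, and every other class weight $1$, spread evenly within
classes. The total is $M$. We check that $w(D(P))\le r-1$ for $H=T$ and all
$P\in\partial T$. The set $D(P)$ consists of the classes that meet $P$ and
the vertices that complete $P$ to a deleted set. So we may assume that $P$
lies in a deleted set.

If that set has type \eqref{eq:delY}, then $D(P)=R\cup X_{j,a}$, of weight
$r-1$. Suppose that it has type \eqref{eq:delU}. If $P$ omits $x'$, then
$D(P)=U_{j,a,h}\cup X_{j,a}\cup A(x,b,h)$, of weight at most $r-1$. If $P$
contains $x'$ and meets $U_{j,a,h}$, then $D(P)$ lies in this group and two
classes of $X$, so it has weight at most $r-2+2\sigma$. The remaining case is
$r=3$ and $P=\{x,x'\}$. Since $x'$ lies in an arc starting at $x$, the point
$x$ lies in no arc starting at $x'$. The vertices completing $P$ to a deleted
set are thus three vertices of weight $1/2$ if $x'\in X_{j,b}$, and one class
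of weight $1$ otherwise. Hence $w(D(P))\le2\sigma+3/2\le2$.

\medskip\noindent\emph{Upper bound.}
Let $H\subseteq T$ have an edge, let $w$ vanish outside the edges of $H$, and
suppose that $w(D(P))\le r-1$ for all $P\in\partial H$. By scaling, it
suffices to prove $w(V(T))\le M$.

Let $\eta\in[0,1]$ be least such that $2(r-1)$ vertices of $C$ have weight at
least $1-\eta$, and put $\xi=2(r-1)\eta$. We claim that every face $Q$ with
$|Q|\le r-1$ satisfies
\begin{equation}\label{eq:face}
w(D(Q))\le|Q|+\xi.
\end{equation}
As $w(D(Q))\le r-1$, this is clear if $\eta\ge1/2$ or $|Q|=r-1$. Otherwise
one of these $2(r-1)$ vertices, say $u$, lies outside $D(Q)$. Then $Q+u$ is a
face and $w(D(Q))\le w(D(Q+u))-(1-\eta)$. Repeating this step until the face
has size $r-1$ proves the claim. In particular, for $k\le r-1$, a set with no
face of size $k+1$ has weight at most $k+\xi$. Each class therefore has
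weight at most $1+\xi$.

Any $r-1$ vertices have total weight at most $r-1$. Apart from the $2(r-1)$
heaviest, the vertices of $C$ have weight at most $1-\eta$; when $\eta=0$,
this follows from the bound on classes. Hence
\begin{equation}\label{eq:C}
w(C)\le n-n\eta+\xi.
\end{equation}

Consider a group $U$. If one of its transversals is a face, fix one such
transversal $Q_U$ and put $D_U=D(Q_U)\supseteq U$. Otherwise put $D_U=U$. Let
$e_U=r-2+\xi-w(D_U)$. By \eqref{eq:face}, we have $e_U\ge0$ in the first case
and $e_U\ge1$ in the second. Put $X'=X\setminus\bigcup_UD_U$, and let $\nu$
agree with $w$ on $X'$ and vanish elsewhere.

Let $U=U_{j,a,h}$ and $x\in X'\cap X_{j,a}$. In the first case, with
$Q_U=Q^b_{j,a,h}$, the set $Q_U+x$ is a face and $D(Q_U+x)$ contains $D_U$,
$X_{j,a}$ and $A(x,b,h)$. Thus $\nu(X_{j,a})+\nu(A(x,b,h))\le1+e_U$. In the
second case, for either $b$, this sum involves at most six classes, so it is
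at most $6+6\xi\le1+6\xi+5e_U$. Lemma~\ref{lem:circle}, with $\ell=1+6\xi$
and $e_j=\sum_{a,h}e_{U_{j,a,h}}$, now gives
\[
\nu(X)\le160\tau+20\sigma+30\xi+\sum_Ue_U.
\]
Choose $j,a$ with $\nu(X_{j,a})=\tau$. For $R\in\mathcal M_{j,a}$, the set
$R\cup X_{j,a}$ contains no edge, so $w(Y)\le160(r-1+\xi-\tau)$. Adding these
two bounds, \eqref{eq:C} and the weights of the sets $D_U$, we obtain
\[
w(V(T))\le n+\rho+731\xi-n\eta\le M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:interval}(a) and~\ref{thm:single}]
By Lemma~\ref{lem:near}, each rational number in $[1-1/2200,1)$ equals
$\lambda(T)$ for an $r$-uniform template $T$. Lemma~\ref{lem:witness} gives a
finite family of this density. Every real number in the interval is a
supremum of such rationals, so it is achievable by Lemma~\ref{lem:template}.
Theorem~\ref{thm:single} follows from Lemma~\ref{lem:near} and
Theorem~\ref{thm:product} with $d_0=180$.
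\end{proof}

\subsection{Large uniformity}

The disjoint groups above force the density to be close to $1$. For large
$r$, we replace them by overlapping subsets of a single set. We first restate
Lemma~\ref{lem:circle} in terms of graphs, writing $\Gamma[x]$ for the closed
neighbourhood of $x$ in a graph $\Gamma$.

\begin{lemma}\label{lem:graphs}
For every rational $\Lambda\in[164,5000]$, there are graphs
$\Gamma_1,\dots,\Gamma_s$ on a finite set $W$, with $s\le40000$, such that
the following hold.
\begin{enumerate}
\item[(a)] Some weighting $\omega$ of total weight $\Lambda$ has
$\omega(x)\le1/50$ and $\omega(\Gamma_i[x])\le1$ for all $x$ and $i$.
\item[(b)] If $\ell\ge0$ and a weighting $\nu$ has $\nu(\Gamma_i[x])\le\ell$
for all $i$ and all $x$ with $\nu(x)>0$, then $\nu(W)\le\Lambda\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ and an integer $u\ge160$ with $\Lambda=u+20\sigma$. Let $W$ be the
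disjoint union of $X$ and sets $V_1,\dots,V_u$ of size $50$. For each
$(j,a,h)$, fix $b\ne a$ and take the graph that joins every $x\in X_{j,a}$ to
the other vertices of $X_{j,a}\cup A(x,b,h)$. Take also the clique on
$X_{j,a}\cup V_k$ for each $j,a$ and $k\le160$, and the clique on $V_k$ for
each $k>160$, with all other vertices isolated.

For (a), spread weight $\sigma$ evenly on each $X_{j,a}$, weight $1-\sigma$
on each $V_k$ with $k\le160$, and weight $1$ on each other $V_k$. For (b),
the cliques give $\tau\le\ell$, $\nu(V_k)\le\ell-\tau$ for $k\le160$, and
$\nu(V_k)\le\ell$ for $k>160$. Add the bound of Lemma~\ref{lem:circle}, with
$e=0$ and $X'$ the support of $\nu$ in $X$.
\end{proof}

Each graph will be attached to a family of $(r-2)$-sets that is sparse but
can be reached from every $(r-2)$-set by many single exchanges.

\begin{lemma}\label{lem:switch}
Fix integers $s,\mu\ge1$. If $r$ is sufficiently large and $C$ is a set of
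size $n\in[1.9r,2201r]$, then there are disjoint families
$\mathcal Q_1,\dots,\mathcal Q_s\subseteq\binom C{r-2}$ with the following
properties.
\begin{enumerate}
\item[(a)] Every $(r-3)$-set lies in at most $20$ members of
$\bigcup_i\mathcal Q_i$.
\item[(b)] For every $R\in\binom C{r-2}$ and every $i$, there are $\mu$
disjoint pairs $\{y,y'\}$ with $y\in R$, $y'\in C\setminus R$ and
$R-y+y'\in\mathcal Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign the $(r-2)$-sets independently to at most one family each, choosing
each family with probability $n^{-3/2}$. A given $(r-3)$-set violates (a)
with probability at most $(sn^{-1/2})^{21}$. Given $R$ and $i$, split both
$R$ and $C\setminus R$ into $\mu$ nearly equal parts, and match these parts.
Each matched pair offers $\Omega(n^2)$ exchanges, so (b) fails with
probability $e^{-\Omega(\sqrt n)}$. Every bad event involves $O(n^2)$ sets,
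and every set is involved in $O(n^2)$ bad events. The Lov\'asz local lemma
completes the proof.
\end{proof}

These two ingredients give the remaining values above $1/2$.

\begin{lemma}\label{lem:middle}
There is $r_0$ such that, for every $r\ge r_0$ and every rational
$\beta\in[2,2200]$, some $r$-uniform template $T$ has $\lambda(T)=1-1/\beta$.
\end{lemma}

\begin{proof}
Put $g=10^5$, $K=2\cdot10^5$, $k=10^4(K+1)$ and $\mu=k+K+1$, and let $r$ be
large. Since $\beta-1\ge1$, there are a rational $z\in[20,21]$ and an integer
$n$ with
\begin{equation}\label{eq:choice}
n+g+z=\beta(r-1+z).
\end{equation}
Then $1.9r\le n\le2201r$. Apply Lemma~\ref{lem:graphs} with
$\Lambda=(g+z)/(1+z)\in[4000,5000]$, and apply Lemma~\ref{lem:switch} to an
$n$-set $C$ disjoint from $W$. The edges of $T$ are the $r$-subsets of
$C\cup W$ with at most $g$ vertices in $W$, except for the sets $Q+x+x'$ with
$Q\in\mathcal Q_i$ and $xx'\in\Gamma_i$ for some $i$.

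\medskip\noindent\emph{Lower bound.}
Give each vertex of $C$ weight $1$, and weight $W$ by $(1+z)\omega$. Every
vertex has weight at most $1$, and the total is $n+g+z$. Take $H=T$ and
$P\in\partial T$. There are three cases in which $D(P)$ can differ from $P$.
If $P=Q+x$ with $Q\in\mathcal Q_i$ and $x\in W$, then
$D(P)=Q\cup\Gamma_i[x]$. If $|P\cap W|=2$, then $|D(P)\setminus P|\le20$. If
$|P\cap W|=g$, then $D(P)=P\cup W$. In every case $w(D(P))\le r-1+z$, so
$\lambda(T)\ge1-1/\beta$.

\medskip\noindent\emph{Upper bound.}
Suppose that $H\subseteq T$ and a weighting $w$, vanishing outside the edges
of $H$, satisfy $w(C\cup W)>\beta\kappa$, where
$\kappa=\max_{P\in\partial H}w(D(P))$. A set with no edge has weight at most
$\kappa$. This applies to $W$, so $w(C)>0$. Rescale to make $w(C)=n$, and
write $\kappa=r-1+\zeta$.

Let $S_t$ consist of the $t$ heaviest vertices of $C$, and put
$E=\sum_{v\in C}|w(v)-1|$. The positive deviations from $1$ sum to $E/2$, and
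the negative ones to $-E/2$. Either all weights in $S_t$ are at least $1$, or
all weights in $C\setminus S_t$ are less than $1$. Averaging in these two
cases gives
\begin{equation}\label{eq:top}
w(S_t)\ge t+\frac{\min\{t,n-t\}}{2n}E.
\end{equation}
The set $W\cup S_{r-1-g}$ contains no edge, so $w(W)\le g+\zeta$. Hence
$\beta(r-1+\zeta)<n+g+\zeta$, and \eqref{eq:choice} gives $\zeta<z$. For
$t\in\{r-2,r-1\}$, \eqref{eq:top} yields $w(S_t)\ge t+E/5000$. Since
$w(S_{r-1})\le\kappa$, we get $0\le E\le5000\zeta\le105000$. Every face $Q$
of size at most $r-1$ therefore satisfies
\begin{equation}\label{eq:few}
|D(Q)\cap C|\le\kappa+E\le r-2+K.
\end{equation}

Fix $i$ and $x\in W$ with $w(x)>0$. We claim that
$w(\Gamma_i[x])\le1+\zeta$. Put $S=S_{r-2}$, and let $Z$ consist of $k$
vertices of $C$ with largest $|w(v)-1|$, so that $|w(v)-1|\le E/k$ on
$C\setminus Z$. Starting from the face $\{x\}$, add a maximal set
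$R_0\subseteq S\cap Z$ that keeps it a face, and then add further vertices of
$S$ as long as possible. By \eqref{eq:few}, we can continue with vertices of
$C\setminus Z$ until we reach a face $R+x$ with $|R|=r-2$. Then
\[
R\cap Z=R_0,\qquad S\cap Z\subseteq D(R_0+x),\qquad S\subseteq D(R+x).
\]
By \eqref{eq:few}, at most $K$ vertices of $C\setminus R$ lie in $D(R+x)$. In
particular, $|S\setminus R|\le K$. Moreover, Lemma~\ref{lem:switch}(b) gives
$Q=R-y+y'\in\mathcal Q_i$ with $y,y'\notin Z$ and $y'\notin D(R+x)$.

The set $Q+x$ lies in the edge $R+x+y'$ and contains $R_0+x$. Thus $D(Q+x)$
contains $Q\cup(S\cap Z)$, as well as $\Gamma_i[x]$. Since
$|Q\setminus S|=|S\setminus Q|\le K+1$ and $Q\setminus S$ avoids $Z$,
\[
w\bigl(Q\cup(S\cap Z)\bigr)\ge w(S)-\frac{2(K+1)E}{k}
=w(S)-\frac E{5000}\ge r-2.
\]
As $w(D(Q+x))\le r-1+\zeta$, the claim follows.

Lemma~\ref{lem:graphs}(b) now gives $\beta(r-1+\zeta)<n+\Lambda(1+\zeta)$.
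Subtracting \eqref{eq:choice}, in which $g+z=\Lambda(1+z)$, we obtain
$(\Lambda-\beta)(\zeta-z)>0$. This is impossible because $\Lambda>\beta$ and
$\zeta<z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}(b)]
Let $r_0\le k\le r$. By Lemmas~\ref{lem:near} and~\ref{lem:middle}, the
quantity $1/\lambda(T)$ takes every rational value in $(1,2]$ on $k$-uniform
templates. Applying Lemma~\ref{lem:cone} a total of $r-k$ times gives every
rational value in $(r-k+1,r-k+2]$ in uniformity $r$. As $k$ varies, these
intervals cover $(1,r-c]$, where $c=r_0-2$. Lemmas~\ref{lem:template}
and~\ref{lem:witness} finish the proof as in part~(a).
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not optimized the constants. Taking $r-3$ cones over the $3$-uniform
templates of Lemma~\ref{lem:near} shows that, for every $r\ge3$, all numbers
in
\[
\left[\frac1{r-2+1/2199},\ \frac1{r-2}\right)
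\]
are achievable. Together with~\cite{BHLP}, this places the least non-jump for
$r$-graphs between $1/(r-\frac12)$ and $1/(r-2)$.

Theorem~\ref{thm:single} covers a much shorter range than
Theorem~\ref{thm:interval}(b), because the median argument needs a large
complete subgraph in every rich hypergraph. We expect that this restriction
can be removed.

\begin{conjecture}
For all sufficiently large $r$, every rational number in $[1/2,1)$ is the
positive codegree Tur\'an density of a single $r$-graph.
\end{conjecture}

Our irrational densities come from infinite families, and our intervals for
$r=3$ lie very close to $1$. This leaves two natural questions.

\begin{problem}
Is $\gamma^+(\mathcal F)$ irrational for some finite family $\mathcal F$? Is
$1/2$ a jump for $3$-graphs?
\end{problem}

\end{document}
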